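\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Alg{\mathcal A}
\newcommand\Blg{\mathcal B}
\newcommand\Elg{\mathcal E}
\newcommand\Zlg{\mathcal Z}
\newcommand\Up{\mathcal S}
\newcommand\Diag{\mathcal D}
\newcommand\DD{\mathbf D}
\newcommand\North{\mathbf N}
\newcommand\South{\mathbf S}
\newcommand\East{\mathbf E}
\newcommand\West{\mathbf W}
\DeclareMathOperator\Ch{Ch}
\DeclareMathOperator\Ho{Ho}
\DeclareMathOperator\Tw{Tw}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\tot{tot}
\DeclareMathOperator\lead{lead}

\begin{document}
\title[Invariance of the Kauffman states complex]{Tilting complexes, adjoints, and the invariance of the Kauffman states complex}
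\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof that the Kauffman states complex of Ozsv\'ath and Szab\'o is a knot invariant. A crossing is described by a two-term complex, whose higher operations come from a lifting argument, and a minimum is the adjoint of a maximum. The relations among these functors reduce to comparisons of very small complexes. The proof uses no Koszul duality, and no $\mathcal A_\infty$ relation is checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Kauffman wrote the Alexander polynomial as a sum over certain states of a knot diagram~\cite{Kauffman}. Knot Floer homology~\cite{OSKnots,Rasmussen} can be computed from a complex generated by the same states~\cite{AltKnots}, with a differential that counts holomorphic curves. In~\cite{OS}, Ozsv\'ath and Szab\'o constructed a differential algebraically, and proved that the resulting complex is a knot invariant. Our purpose is to give a simpler proof of their theorem.

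Let $\F=\Z/2\Z$. Let $\Diag$ be a diagram of an oriented knot $K$, with a marked edge on the unbounded region. We draw $\Diag$ so that the vertical coordinate is generic and has its global minimum on the marked edge. A \emph{Kauffman state} chooses a quadrant at each crossing, so that the two regions along the marked edge contain no chosen quadrant and every other region contains exactly one.

\begin{thm}[{\cite[Theorem~11.5 and Section~1]{OS}}]\label{thm:Main}
The filtered homotopy type of the complex $\mathcal C(\Diag)$ of~\cite{OS} depends only on the oriented knot $K$. So does the bigraded homotopy type of its version $C^-(\Diag)$ over $\F[U]$. The homology $H^-(K)$ of the latter has the following properties.
\begin{enumerate}
\item[(H-1)] It is a bigraded module $\bigoplus H^-_d(K,s)$, on which $U$ has degree $(-2,-1)$.
\item[(H-2)] For each $\Diag$, it is the homology of a bigraded complex that is freely generated over $\F[U]$ by the Kauffman states of $\Diag$.
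\item[(H-3)] $\sum_{d,s}(-1)^d\dim H^-_d(K,s)\,t^s=\Delta_K(t)/(1-t^{-1})$.
\end{enumerate}
\end{thm}

\subsection{Slicing knot diagrams}
As in~\cite{OS}, we cut $\Diag$ into strips, each containing one crossing, maximum or minimum. Each slice carries an algebra, and each strip gives a functor on type $D$ structures. One has to construct these functors and show that they respect the moves on sliced diagrams.

In~\cite{OS}, the bimodule of a crossing is given by lists of operations, and its $\mathcal A_\infty$ relations are checked case by case. A Koszul duality theorem, proved by another case analysis, turns the moves into identities between type $DD$ bimodules. These are then computed one at a time; the third Reidemeister move leads to a bimodule with fourteen types of generator. The sequel~\cite{Matchings} follows the same plan and relies on the same duality theorem. The other route we know passes through holomorphic curves~\cite{HolKnot}.

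We replace these steps by three observations.
\begin{itemize}
\item A crossing gives a two-term complex with no negative self-extensions. A lifting lemma then supplies all the higher operations, for all orientations, and shows that they are unique.
\item The algebras have no nontrivial endomorphisms preserving their gradings and their linear structure. Hence a move involving only crossings and maxima can be checked on objects. The third Reidemeister move then needs a single cancellation.
\item A minimum is right adjoint to a maximum, so the moves involving only crossings and minima follow from Yoneda's lemma. Just two moves involving both kinds of critical point remain.
\end{itemize}

\subsection{Organization}
Section~\ref{sec:Prelims} contains the lifting lemma, and Section~\ref{sec:Algebras} describes the algebras. Crossings are treated in Sections~\ref{sec:Crossings} and~\ref{sec:Braid}, maxima in Section~\ref{sec:Max}, and minima in Section~\ref{sec:Min}. We prove invariance in Section~\ref{sec:Invariance}, and identify the generators with Kauffman states in Section~\ref{sec:States}. Up to that point no result of~\cite{OS} is used. In Section~\ref{sec:Compare} we read off from the definitions in~\cite{OS} that $\mathcal C(\Diag)$ is an instance of our construction.

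The algebras, the gradings, the formulas for a maximum and a leftmost minimum, and the idea behind Lemma~\ref{lem:Finite} are due to Ozsv\'ath and Szab\'o~\cite{OS}. For other descriptions of the algebras see~\cite{LP,LLM}; ours is modelled on that of the higher Auslander algebras in~\cite{DJL}. We treat a crossing as an exterior power of a one-particle crossing, as Kauffman and Saleur~\cite{KauffmanSaleur} did for the Burau representation. Manion related the theory of~\cite{OS} to that picture~\cite{ManionDecat} and to the Khovanov--Seidel braid action~\cite{ManionKS}. The passage from a tilting complex to a functor goes back to Rickard~\cite{Rickard} and Keller~\cite{Keller}. Uniqueness of deformations is used in a similar way by Gorsky and Hogancamp~\cite{GH} for Rouquier complexes; compare also~\cite{ALR}. Lemma~\ref{lem:Perverse} is a form of the uniqueness of perverse equivalences, due to Chuang and Rouquier~\cite{CR}.

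\section{Algebraic preliminaries}\label{sec:Prelims}

\subsection{Gradings}
Fix $m\geq0$ and a set $\Up\subset\{1,\dots,m\}$, which will record the strands oriented upwards. Let
\[
R=\F[U_1,\dots,U_m],\qquad \Lambda=R[C_s:s\in\Up]/(C_s^2),\qquad dC_s=U_s.
\]
As an $R$-module, $\Lambda$ is free on the products $C_J$ with $J\subset\Up$. Both $U_j$ and $C_j$ have \emph{weight} $e_j\in\Q^m$.

By a \emph{dg category} $\Alg$ we mean an $R$-linear category whose morphisms are graded by a weight in $\Q^m$ and a \emph{height} in $\Z$, with a differential $\partial$ of weight $0$ and height $-1$. Each morphism space is required to occupy finitely many heights. Let $\Alg_{\geq0}\subset\Alg$ consist of the cycles of height zero and everything of positive height. We compose morphisms from left to right, and functors and operators from right to left. A functor between categories attached to different slices always comes with an injection of the old strands into the new ones, with respect to which it is linear and preserves weights.

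An element $aC_J\in\Alg\otimes_R\Lambda$ of height $n$ and total weight $w$ has Maslov and Alexander gradings
\begin{equation}\label{eq:MA}
M=n+|J|-2\sum_{s\in\Up}w_s,\qquad A=\sum_{j\notin\Up}w_j-\sum_{s\in\Up}w_s.
\end{equation}

\subsection{Twisted complexes}
For any grading, a matrix entry $a$ from a generator $x$ to a generator $y$ has degree $\deg a+\deg y-\deg x$.

A \emph{complex} over $\Alg$ is a finite set of generators, each labelled by an object, a height and a weight, together with a matrix $\delta$ over $\Alg$ of height $-1$ and weight $0$ such that $\partial\delta+\delta^2=0$. Matrices between complexes, with differential $f\mapsto\partial f+\delta f+f\delta'$, form a dg category $\Ch\Alg$. Let $\Ho\Alg=H_0(\Ch\Alg)$. We write $P_a$ for the complex with one generator, labelled by $a$.

An object of $\Tw\Alg$ is a finite set of generators, each labelled by an object and a bigrading $(M,A)$, together with a matrix $\delta$ over $\Alg_{\geq0}\otimes_R\Lambda$ of bidegree $(-1,0)$ such that
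\[
(\partial+d)\delta+\delta^2=0.
\]
A morphism space in $\Tw\Alg$ is the bigraded homology of the complex of matrices over $\Alg_{\geq0}\otimes_R\Lambda$. Isomorphisms are understood to have degree zero.

\begin{lemma}\label{lem:Acyclic}
Let $V$ be a vector space with a grading that is bounded above. Let $\partial+D$ be a differential on $V$, where $\partial$ lowers the grading by one and $D$ does not lower it. If $\partial$ is acyclic, then so is $\partial+D$.
\end{lemma}

\begin{proof}
The lowest component of a cycle is a $\partial$-cycle, so it equals $\partial u$ for some $u$. Subtracting $(\partial+D)u$ raises the lowest degree. Repeat.
\end{proof}

A dg functor is a \emph{trivial fibration} if it is surjective on objects and is a surjective quasi-isomorphism on each morphism space.

\begin{lemma}\label{lem:Lift}
Let $\pi\colon\Elg\to\Alg$ be a trivial fibration. Then $\Tw\pi$ is an equivalence, and it is surjective on objects. If $\Elg$ and $\Alg$ have no negative heights, then $\Ch\pi$ is again a trivial fibration.
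\end{lemma}

\begin{proof}
The map $\Elg_{\geq0}\to\Alg_{\geq0}$ is onto, with acyclic kernel $I$. Since $\Lambda$ is free over $R$, the complex $(I\otimes_R\Lambda,\partial)$ is acyclic too. Lemma~\ref{lem:Acyclic} shows that $\Tw\pi$ is fully faithful.

Given an object of $\Tw\Alg$, lift its matrix to any homogeneous $\hat\delta$. The error $\epsilon=(\partial+d)\hat\delta+\hat\delta^2$ has entries in $I\otimes_R\Lambda$ and satisfies
\[
(\partial+d)\epsilon=\hat\delta\epsilon+\epsilon\hat\delta.
\]
Its component of lowest height $n$ is therefore a $\partial$-cycle, equal to $\partial u$ for some $u$ over $I\otimes_R\Lambda$. Replacing $\hat\delta$ by $\hat\delta+u$ leaves an error of height at least $n+1$. The process stops because heights are bounded. It respects any further grading for which the data are homogeneous. The same argument with $R$ in place of $\Lambda$ gives the last assertion.
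\end{proof}

\subsection{Leading terms}
Let $\Blg$ be a dg category concentrated in height zero. Then $\DD=\Tw\Blg$ is the homotopy category of finitely generated bigraded type $D$ structures over $\Blg\otimes_R\Lambda$, in the sense of~\cite{Bimodules}. An object of $\Tw(\Ch\Blg)$ will be called a \emph{deformation}: it is a sum of complexes, with a perturbation of the differential by terms of nonnegative height. There are two functors
\[
\DD\xleftarrow{\ \tot\ }\Tw(\Ch\Blg)\xrightarrow{\ \lead\ }\Tw(\Ho\Blg).
\]
The first adds the perturbation to the differential, and converts heights and weights of generators into bigradings by~\eqref{eq:MA}. The second keeps only the homotopy classes of the terms of height zero.

\begin{defn}
Let $F_0\colon\Ho\Blg\to\Ho\Blg'$ be a functor and $\gamma\in\Lambda'$. A functor $F\colon\DD\to\DD'$ has \emph{leading term} $(F_0,\gamma)$ if there is a functor $\widetilde F$ on deformations such that
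\begin{itemize}
\item $\tot\circ\widetilde F\cong F\circ\tot$, and
\item $\lead\circ\widetilde F$ is obtained from $\lead$ by applying $F_0$ and adding $\gamma$ to the differential.
\end{itemize}
\end{defn}

Under composition, the functors $F_0$ compose and the scalars $\gamma$ add.

\begin{prop}\label{prop:Leading}
Let $F$ and $G$ have leading terms $(F_0,\gamma)$ and $(G_0,\gamma)$. Suppose that $F_0$ and $G_0$ have isomorphic restrictions to $\Blg$, and that $H_n\Hom(F_0P_g,F_0P_h)=0$ for all $g,h$ and all $n>0$. Then $F\cong G$.
\end{prop}

\begin{proof}
Let $\mathcal T\subset\Ch\Blg'$ be the full subcategory on the complexes $F_0P_h$ and $G_0P_h$. By hypothesis $\mathcal T_{\geq0}\to H_0\mathcal T$ is a trivial fibration, so $\lead$ is an equivalence on $\Tw\mathcal T$. Regard a type $D$ structure as a deformation of a sum of complexes $P_h$. Then $\widetilde F$ and $\widetilde G$ give functors $\DD\to\Tw\mathcal T$. They become isomorphic after applying $\lead$, so they are isomorphic. Now apply $\tot$.
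\end{proof}

We will also use this in the presence of overall grading shifts, checking each time that the net shift of $(M,A)$ is zero.

\section{The algebras}\label{sec:Algebras}

\subsection{Holes and blocks}
Number the intervals in a slice by the \emph{positions} $0,\dots,m$, so that strand $j$ separates $j-1$ from $j$. Let $\Zlg$ be the $R$-linear category whose objects are the positions, generated by
\[
r_j\colon j-1\to j,\qquad l_j\colon j\to j-1,\qquad\text{with}\quad r_jl_j=U_j,\quad l_jr_j=U_j.
\]
Both generators have weight $e_j/2$. Each morphism space is free of rank one over $R$, on the direct path.

An object of the tensor power $\Zlg^{\otimes n}$ over $R$ is a tuple of $n$ positions, called \emph{holes}. The morphisms have a basis of \emph{monomials}, each determined by its source, target and weight. Given a weight $w$, cut $\{0,\dots,m\}$ into \emph{blocks} along the strands $j$ with $w_j=0$. A monomial keeps each hole within its block. Call a monomial \emph{good} if its source is strictly increasing and has at most one hole in each block, and \emph{bad} otherwise. Multiplying monomials can only merge blocks, so the bad monomials span an ideal.

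\begin{defn}
For tuples $g$ and $h$, let $\Blg(g,h)$ be the space of morphisms modulo the bad monomials; it is zero if the lengths differ. A \emph{state} is a strictly increasing tuple that begins with $0$ and ends with $m$. The category $\Blg$ has the states as its objects.
\end{defn}

Tuples that are not strictly increasing become zero objects in this quotient. Exchanging $l_j$ and $r_j$ gives an anti-automorphism of $\Blg$. It acts on complexes and type $D$ structures by transposing matrices and negating the gradings of generators; we call this \emph{transposition}.

\begin{lemma}\label{lem:Basic}
Every bad monomial between strictly increasing tuples has a factor, again between strictly increasing tuples, of one of two kinds:
\begin{enumerate}
\item[(a)] $U_j$, at a tuple with holes at $j-1$ and $j$;
\item[(b)] the move of two adjacent holes by one step in the same direction.
\end{enumerate}
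\end{lemma}

\begin{proof}
Let the monomial go from $g$ to $h$, with the holes $t$ and $t+1$ in one block. Put $p=\max(g_t,h_t)$ and $q=\min(g_{t+1},h_{t+1})$.

Suppose $p<q$. The strands $p+1,\dots,q$ have positive weight and no hole crosses them. So the monomial factors through $U_{p+1}\cdots U_q$ at the tuple with entries $\max(g_u,h_u)$ for $u\leq t$ and $\min(g_u,h_u)$ for $u>t$. This factor moves hole $t$ to $q-1$, multiplies by $U_q$, and moves the hole back.

If $p\geq q$, we may assume by transposition that $h_t\geq g_{t+1}$. First move each hole $u>t+1$ to $\max(g_u,h_u)$, and move hole $t$ to $g_{t+1}-1$. The holes $t$ and $t+1$ can then both take one step to the right, on the way to $h$.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{lem:Rigid}
An $R$-linear, weight-preserving functor $\varphi\colon\Blg\to\Blg$ that fixes every object is the identity.
\end{lemma}

\begin{proof}
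Over $R$, the category is generated by the monomials $a$ that move one hole across one strand $j$. If $a'$ is the reverse move, then $\varphi(a)\varphi(a')=aa'=U_j$, which is good. So $\varphi(a)\neq0$. The weight space containing $a$ is one-dimensional over $\F$, so $\varphi(a)=a$.
\end{proof}

Call $F_0\colon\Ho\Blg\to\Ho\Blg'$ \emph{sharp} if, for all states $g$ and $h$, the homology of $\Hom(F_0P_g,F_0P_h)$ vanishes in positive heights, and $F_0$ maps $\Blg(g,h)$ bijectively onto the part of $H_0$ having weight zero on the new strands.

\begin{prop}\label{prop:Objects}
Let $F$ and $G$ have leading terms $(F_0,\gamma)$ and $(G_0,\gamma)$, with the same injection of strands. If $F_0$ is sharp and $F_0P_h\simeq G_0P_h$ for every state $h$, then $G_0$ is sharp and $F\cong G$.
\end{prop}

\begin{proof}
Using the given equivalences and sharpness, write $G_0|_\Blg\cong F_0|_\Blg\circ\varphi$ with $\varphi$ as in Lemma~\ref{lem:Rigid}. Then $\varphi=\Id$, and Proposition~\ref{prop:Leading} applies.
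\end{proof}

\section{Functors associated to crossings}\label{sec:Crossings}

Fix $1\leq i<m$, and let $\tau$ exchange the strands $i$ and $i+1$.

\subsection{One hole}
Define complexes over $\Zlg$ by $T_a=P_a$ for $a\neq i$, and
\[
T_i=\bigl[\,P_{i-1}\oplus P_{i+1}\xrightarrow{\ (r_i,\ l_{i+1})\ }P_i\,\bigr].
\]
The generators are of four types, graded as follows.
\begin{equation}\label{eq:Types}
\begin{array}{c|c|c|c}
\text{type}&\text{generator}&\text{height}&4\cdot\text{weight}\\ \hline
\North&P_a\text{ in }T_a,\ a\neq i&0&e_i+e_{i+1}\\
\West&P_{i-1}\text{ in }T_i&0&e_i-e_{i+1}\\
\East&P_{i+1}\text{ in }T_i&0&-e_i+e_{i+1}\\
\South&P_i\text{ in }T_i&-1&-e_i-e_{i+1}
\end{array}
\end{equation}
Let $\rho(U_j)=U_{\tau(j)}$. For $j\neq i,i+1$, let $\rho$ fix $r_j$ and $l_j$. Let $\rho(l_i)$ and $\rho(r_{i+1})$ be the projections of $T_i$ onto $P_{i-1}$ and $P_{i+1}$, and let
\begin{equation}\label{eq:Rho}
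\rho(r_i)=(U_{i+1},\ r_ir_{i+1}),\qquad \rho(l_{i+1})=(l_{i+1}l_i,\ U_i),
\end{equation}
as maps into $P_{i-1}\oplus P_{i+1}\subset T_i$. These are chain maps of the required weights. We have $\rho(r_i)\rho(l_i)=U_{i+1}$, while $\rho(l_i)\rho(r_i)+U_{i+1}$ is the boundary of $r_{i+1}\colon P_i\to P_{i+1}$. The two relations for strand $i+1$ are the mirror images of these. Thus $\rho$ is a functor $\Zlg\to\Ho\Zlg$.

\subsection{Several holes}
For a tuple $h$, let $T_h$ be the tensor product of the $T_{h_t}$, taken modulo the bad monomials. Let $h$ be a state. If $i\notin h$, then $T_h=P_h$. Otherwise
\[
T_h=[\,P_{h^-}\oplus P_{h^+}\to P_h\,],
\]
where $h^\pm$ has the hole at $i$ moved to $i\pm1$, and $P_{h^\pm}=0$ if that position is taken. We grade the generators by~\eqref{eq:Types}; this differs from the tensor product grading by an overall shift.

\begin{lemma}\label{lem:Tilting}
The tensor powers of $\rho$ descend to a functor $\rho\colon\Blg\to\Ho\Blg$. Moreover, $H_n\Hom(T_g,T_h)=0$ for $n>0$.
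\end{lemma}

\begin{proof}
We must check that $\rho$ kills the monomials of Lemma~\ref{lem:Basic}. If a tuple has two holes at a position other than $i$, its complex is zero. A monomial of kind~(a) factors through a double hole at $j-1$, and also through one at $j$, so it is killed. A monomial of kind~(b) factors through a double hole at the middle position. By symmetry, the only case left is the move $(i-1,i)\to(i,i+1)$. Its image is the map
\[
[\,P_{(i-1,i+1)}\to P_{(i-1,i)}\,]\longrightarrow[\,P_{(i-1,i+1)}\to P_{(i,i+1)}\,]
\]
given by $U_{i+1}$ on the first term and by zero on the second. This is the boundary of $r_{i+1}\colon P_{(i-1,i)}\to P_{(i-1,i+1)}$, since the other term of that boundary is bad.

A homogeneous map of positive height goes from the generator $\South$ of $T_g$ to generators with no hole at $i$. Suppose that it has a nonzero entry. That monomial moves the hole at $i$, say to the left. Then $i-1$ and $i$ lie in one block, so $i-1\notin g$. Precomposing with $r_i\colon g^-\to g$ does not change the blocks, and so gives a nonzero result. Hence the map is not a cycle.
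\end{proof}

\subsection{The functor of a crossing}
Let $\Elg$ be the dg category whose objects are the states, with
\[
\Elg(g,h)=\{(b,f)\in\Blg(g,h)\times\Hom(T_g,T_h)_{\geq0}\ :\ [f_0]=\rho(b)\},
\]
where $f_0$ is the component of height zero. The two projections give
\begin{equation}\label{eq:Span}
\Blg\xleftarrow{\ \pi\ }\Elg\longrightarrow\Ch\Blg,
\end{equation}
and $\pi$ is a trivial fibration by Lemma~\ref{lem:Tilting}.

\begin{defn}\label{def:Crossing}
Given a type $D$ structure $X$, lift it to $\Tw\Elg$, map the lift to $\Tw(\Ch\Blg)$, and apply $\tot$. If the two crossing strands are oppositely oriented, add $\frac12$ to the Maslov grading. The result is $\sigma_i^+X$. The functor $\sigma_i^-$ is the conjugate of $\sigma_i^+$ by transposition.
\end{defn}

By Lemma~\ref{lem:Lift}, this defines a functor, and any choice of lift may be used. We often write $\sigma_i$ for $\sigma_i^+$.

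Applying $\Ch$ to~\eqref{eq:Span}, and taking total complexes on the right, gives $\Ch\Blg\leftarrow\Ch\Elg\to\Ch\Blg$, where the first map is again a trivial fibration. On $H_0$, this extends $\rho$ to an exact functor $\rho_i^+$ on $\Ho\Blg$. On $\Tw$, it gives a functor on deformations that commutes with $\tot$ and $\lead$. Thus $\sigma_i^+$ has leading term $(\rho_i^+,0)$, apart from the shift by $\frac12$. Likewise $\sigma_i^-$ has leading term $(\rho_i^-,0)$. For $i\in h$,
\[
\rho_i^-P_h=[\,P_h\xrightarrow{\ (l_i,\ r_{i+1})\ }P_{h^-}\oplus P_{h^+}\,],
\]
and $\rho_i^-(r_i)$ and $\rho_i^-(l_{i+1})$ are the inclusions of the last two terms. All gradings for $\sigma_i^-$ are the negatives of those for $\sigma_i^+$.

\section{Braid relations}\label{sec:Braid}

\begin{thm}\label{thm:Braid}
The functors $\sigma_i^+$ and $\sigma_i^-$ are mutually inverse. Moreover, $\sigma_i\sigma_j\cong\sigma_j\sigma_i$ for $|i-j|>1$, and $\sigma_i\sigma_{i+1}\sigma_i\cong\sigma_{i+1}\sigma_i\sigma_{i+1}$.
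\end{thm}

The proof uses the following lemma. Given an integer-valued function $\ell$ on states, let $\mathcal J_n\subset\Ho\Blg$ be the triangulated subcategory generated by all shifts of the $P_h$ with $\ell(h)<n$.

\begin{lemma}\label{lem:Perverse}
Let $G$ be a weight-preserving exact autoequivalence of $\Ho\Blg$. If $GP_h\cong P_h$ modulo $\mathcal J_{\ell(h)}$ for every $h$, then $GP_h\simeq P_h$ for every $h$.
\end{lemma}

\begin{proof}
Use induction on $\ell(h)$. By cancellation, represent $GP_h$ by a minimal complex $Z$, that is, one with no identity entries. Its generators are the homology of the identity entries in any representative, so those with $\ell\geq n$ depend only on $GP_h$ modulo $\mathcal J_n$. Hence $Z$ consists of one $P_h$, in height zero, and of various $P_g$ with $\ell(g)<\ell(h)$.

For such $g$ we know that $GP_g\simeq P_g$. So $\Hom(Z,P_g)$ and $\Hom(P_g,Z)$ have homology only in height zero. But the projection of $Z$ onto a generator of top height is a cycle, and by minimality it is not a boundary. The same holds for the inclusion of a generator of bottom height. Therefore $Z$ lies in height zero. It is indecomposable, so $Z=P_h$.
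\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Braid}]
If $i\notin h$, then $\rho_i^+\rho_i^-P_h=P_h$. If $i\in h$, then $\rho_i^+\rho_i^-P_h$ is the cone of the projection $T_h\to P_{h^-}\oplus P_{h^+}$, which is again equivalent to $P_h$. In both cases the grading shifts cancel. Proposition~\ref{prop:Objects}, with $F=\Id$, gives $\sigma_i^+\sigma_i^-\cong\Id$, and transposition gives $\sigma_i^-\sigma_i^+\cong\Id$. It also shows that the exact functors $\rho_i^\pm\rho_i^\mp$ are fully faithful on the generators $P_h$, which they fix. So the $\rho_i^\pm$ are equivalences, and composing with them preserves sharpness.

For a relation between $\sigma_i$ and $\sigma_j$, let $\ell(h)=|h\cap\{i,j\}|$. The functors $\rho_i^\pm$ and $\rho_j^\pm$ preserve every $\mathcal J_n$. By Lemma~\ref{lem:Perverse} and Proposition~\ref{prop:Objects}, it suffices to show that the two sides agree on $P_h$ modulo $\mathcal J_{\ell(h)}$.

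If $|i-j|>1$, or if $\ell(h)\neq1$, then modulo $\mathcal J_{\ell(h)}$ each crossing merely shifts $P_h$, with type $\North$ or $\South$. On the two sides the same pairs of strands cross with the same types, so the shifts agree.

There remains $j=i+1$ with $\ell(h)=1$. By symmetry assume $i\in h$, and write $h'=h^+$. Modulo $\mathcal J_1$,
\[
\rho_i^+P_h=[\,P_{h'}\xrightarrow{l_{i+1}}P_h\,],\qquad \rho_{i+1}^+P_{h'}=[\,P_h\to P_{h'}\,],
\]
and $\rho_{i+1}^+(l_{i+1})$ is the projection onto $P_h$. After one cancellation, $\rho_{i+1}^+\rho_i^+P_h$ is a shift of $P_{h'}$. Since $\rho_i^+$ only shifts $P_{h'}$, and $\rho_{i+1}^+$ only shifts $P_h$, both sides give $P_{h'}$. The successive types are $\East,\South,\North$ on one side and $\North,\East,\South$ on the other. By~\eqref{eq:Types}, both have total height $-1$ and total weight $0$. The corrections by $\frac12$ agree as well, since the same pairs of strands cross.
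\end{proof}

\section{The maximum}\label{sec:Max}

Consider a maximum that creates new strands $c$ and $c+1$, where $1\leq c\leq m+1$. Write $\{c,c+1\}=\{s,j\}$, with $s$ oriented upwards, and let $\gamma=C_sU_j$.

\subsection{Description of the functor}
Let $g$ be a state on $m+2$ strands with one or two holes among $c-1,c,c+1$. Let $\bar g$ be the state obtained by discarding one of these holes and merging the three positions. Define
\[
\Phi^c(h)=\bigoplus_{c\notin g,\ \bar g=h}P_g.
\]
If $c-1\in h$, there is one summand, with holes at both $c\pm1$. Otherwise there are two, joined by the monomial $\lambda=l_{c+1}l_c$ and its reverse $\lambda'=r_cr_{c+1}$. Set $\lambda=\lambda'=0$ in the first case. In both cases
\[
\lambda\lambda'+\lambda'\lambda=U_cU_{c+1}.
\]

For a monomial $b\colon h\to h'$, let $\Phi^c(b)$ be the sum of the good monomials from $\Phi^c(h)$ to $\Phi^c(h')$ that have the weight of $b$ on the old strands and weight zero on the new ones. To see what this is, let $Q$ be the block of $b$ containing $c-1$. The new strands cut $Q$ into a left half, the point $c$, and a right half. If $b$ is bad, the sum is empty. If $b$ is good and $Q$ contains no hole, $\Phi^c(b)$ is diagonal on the two summands. If $b$ is good and $Q$ contains a hole, $\Phi^c(b)$ has a single entry, between the summands with one hole in each half. It follows that $\Phi^c$ respects products. Multiplication by $\lambda$ reunites $Q$, so $\lambda\Phi^c(b)$ and $\Phi^c(b)\lambda$ both vanish unless $Q$ contains no hole, and then they are equal. The same holds for $\lambda'$.

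We can therefore define a functor on type $D$ structures by
\begin{equation}\label{eq:Max}
\Omega^c(X,\delta)=\bigl(\Phi^cX,\ \Phi^c(\delta)+\lambda+\lambda'+\gamma\bigr),
\end{equation}
where the new generators keep the bigradings of the old ones. For $c=1$ and $c=m+1$ we have $\lambda=\lambda'=0$, and $\Phi^c$ just adds a hole at one end.

Give a summand $P_g$ of $\Phi^c(h)$ height $\nu$ and weight $\nu(e_c+e_{c+1})/2$, where $\nu$ counts the holes of $g$ to the right of $c$. This contributes zero to $(M,A)$. Now $\lambda$ has height $-1$, $\lambda'$ has height $1$, and $\Phi^c$ preserves heights. So~\eqref{eq:Max} also applies to deformations. It shows that $\Omega^c$ has leading term $(\omega^c,\gamma)$, where $\omega^c(T,\delta)=(\Phi^cT,\Phi^c(\delta)+\lambda)$. Clearly $\omega^1$ is sharp.

\subsection{Maxima and crossings}

\begin{prop}\label{prop:Max}
There are isomorphisms
\[
\sigma_{c+1}^\pm\Omega^c\cong\sigma_c^\mp\Omega^{c+1},\qquad \sigma_c^\pm\Omega^c\cong\Omega^c.
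\]
Moreover, a maximum commutes with a crossing or a maximum on disjoint strands.
\end{prop}

\begin{proof}
Split a state $h$ into its holes at most $c-1$, forming $h'$, and its remaining holes. Let $h''$ be the latter, increased by $2$. Then
\[
\omega^cP_h=P_{h'}\otimes[P_{c+1}\to P_{c-1}]\otimes P_{h''},\qquad
\omega^{c+1}P_h=P_{h'}\otimes[P_{c+2}\to P_c]\otimes P_{h''}.
\]
Neither $h'$ nor $h''$ has a hole at $c$ or $c+1$, so the crossings act on the middle factors alone. Recall that $\rho_{c+1}^+(l_{c+1})$ is a projection and $\rho_c^-(l_{c+1})$ is an inclusion. Hence $\rho_{c+1}^+[P_{c+1}\to P_{c-1}]$ and $\rho_c^-[P_{c+2}\to P_c]$ are both equal to
\[
P_{c-1}\xleftarrow{\ l_c\ }P_c\xrightarrow{\ r_{c+1}\ }P_{c+1}\xleftarrow{\ l_{c+2}\ }P_{c+2}.
\]
Compare gradings on $P_{c-1}$, which has type $\North$ in the first complex and type $\West$ in the second. The heights agree, and the weights differ by $(e_c+e_{c+2})/4$. The strands $c$ and $c+2$ are the two ends of the new arc, so this difference contributes $(-\frac12,0)$ to $(M,A)$. Exactly one of the two crossings involves oppositely oriented strands, and this contributes $(\frac12,0)$.

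Thus $\rho_c^+\rho_{c+1}^+\omega^cP_h\simeq\omega^{c+1}P_h$, with no net shift of bigradings. By Proposition~\ref{prop:Objects} and induction on $c$, every $\omega^c$ is sharp and $\sigma_c\sigma_{c+1}\Omega^c\cong\Omega^{c+1}$. Transposition commutes with $\Omega^c$ and gives the other choice of signs.

For the remaining relations, first take $c=1$. The states in $\Phi^1(h)$ have no hole at $1$. So $\rho_1^\pm\omega^1P_h$ is $\omega^1P_h$ shifted by $\pm(e_1+e_2)/4$, which cancels the correction $\pm\frac12$. Also $\rho_{i+2}^\pm\omega^1P_h=\omega^1\rho_i^\pm P_h$. Proposition~\ref{prop:Objects} gives $\sigma_1^\pm\Omega^1\cong\Omega^1$ and $\sigma_{i+2}^\pm\Omega^1\cong\Omega^1\sigma_i^\pm$. The identity $\Omega^1\Omega^{b}=\Omega^{b+2}\Omega^1$ is immediate from~\eqref{eq:Max}.

In general $\Omega^c\cong\beta\,\Omega^1$, where the braid $\beta$ carries the first two strands across the next $c-1$. In the braid group, $\beta\sigma_1=\sigma_c\beta$, $\beta\sigma_{i+2}=\sigma_i\beta$ for $i+1<c$, and $\beta\sigma_{i+2}=\sigma_{i+2}\beta$ for $i\geq c$. This gives the relations between $\Omega^c$ and crossings. For $b\geq c$ it then follows that $\Omega^c\Omega^b\cong\beta\,\Omega^{b+2}\Omega^1\cong\Omega^{b+2}\Omega^c$.
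\end{proof}

\section{The minimum}\label{sec:Min}

\subsection{Finiteness}
Consider a set of disjoint pairs $\{a,b\}$ of oppositely oriented strands. A type $D$ structure is \emph{graded by} this matching if its generators can be given weights modulo the vectors $e_a+e_b$, so that $\delta$ has weight zero. Crossings preserve this property, provided the lifts are chosen homogeneously, and a maximum adds the pair $\{c,c+1\}$. Say that $X$ is \emph{open at $c$} if it is graded by a matching that does not contain $\{c,c+1\}$.

Consider a minimum joining the strands $\{c,c+1\}=\{s,j\}$, where $s\in\Up$.

\begin{lemma}\label{lem:Finite}
Let $X$ be open at $c$. Consider sequences $b_1,\dots,b_n$ of monomials in $\Blg\otimes_R\Lambda$ that occur in consecutive entries of $\delta_X$, and let $v$ be their total weight. If $v_s-v_j$ and the $v_k$ with $k\in\Up\setminus\{s\}$ are bounded above, then $n$ is bounded.
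\end{lemma}

\begin{proof}
Either $j$ is unmatched and $v_j=O(1)$, or $j$ is matched with some $k\in\Up\setminus\{s\}$ and $v_j=v_k+O(1)$. So $v_j$ is bounded, and hence so is $v_s$. Finally,
\[
-n+O(1)=\sum_tM(b_t)\geq-2\sum_{k\in\Up}v_k.\qedhere
\]
\end{proof}

\subsection{The minimum as an adjoint}
We start with $c=1$. For $X$ open at $1$, let $N(X)$ be the left dg module whose value at a state $g$ is the morphism complex from $\Omega^1P_g$ to $X$. Thus maps from $\Omega^1Y$ to $X$ are the same as module maps from $Y$ to $N(X)$.

A generator of $X$ with state $y$ contributes $\Blg(\Phi^1g,y)\otimes_R\Lambda$ to $N(X)$. The state $\Phi^1g$ begins with $0,2$. By the definition of a good monomial, $\Blg(\Phi^1g,y)$ is
\[
\begin{array}{ll}
\F[U_1,U_2]/(U_1U_2)\otimes_\F\Blg\bigl(g,(y\setminus0)-2\bigr)&\text{if }1\notin y,\\[2pt]
l_2\F[U_2]\otimes_\F\Blg(g,\bar y)&\text{if }1\in y\text{ and }2\notin y,\\[2pt]
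0&\text{if }1,2\in y.
\end{array}
\]
Adjoin $C_s$ to the first factor, and the other variables $C_k$ to the second. The differential of $N(X)$ is the sum of the differential on the second factor, right multiplication by $\delta_X$, and the operator
\[
d_0=U_s\,\partial/\partial C_s+C_sU_j
\]
on the first factor. In the first case $d_0$ pairs off all the monomials, by $C_sU_s^n\mapsto U_s^{n+1}$ and $U_j^n\mapsto C_sU_j^{n+1}$. In the second case it pairs off all but one: $l_2$ if $s=2$, and $C_1l_2$ if $s=1$. This survivor has bigrading $(-1,-\frac12)$ for either orientation.

Let $H$ invert the pairing, and let $\iota$ and $p$ be the inclusion of, and projection onto, the survivors. These are module maps, with $H^2=H\iota=pH=0$. The operator $H\delta_X$ is locally nilpotent. Indeed, it preserves the Maslov grading, which bounds $w_k$ for $k\in\Up$, and $H$ preserves $w_s-w_j$ and each $w_k$ with $k>2$; so Lemma~\ref{lem:Finite} applies. By the homological perturbation lemma~\cite{Crainic}, $N(X)$ is homotopy equivalent, as a dg module, to the type $D$ structure on the survivors with differential
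\begin{equation}\label{eq:Min}
\sum_{n\geq0}p\,\delta_X(H\delta_X)^n\iota.
\end{equation}
Call this $\mho^1X$, giving each generator the bigrading of the corresponding generator of $X$. Its generators are those of $X$ with $1\in y$ and $2\notin y$. It is graded by the matching obtained by joining the strands $1$ and $2$.

Define $\mho^{c+1}=\mho^c\sigma_{c+1}\sigma_c$, on structures open at $c+1$. By Theorem~\ref{thm:Braid} and Proposition~\ref{prop:Max}, there is an isomorphism
\begin{equation}\label{eq:Adjoint}
\Hom_\DD(Y,\mho^cX)\cong\Hom_\DD(\Omega^cY,X),
\end{equation}
natural in $Y$, with a grading shift that is independent of $c$ and of orientations. In particular, $\mho^c$ respects homotopy equivalence.

\begin{prop}\label{prop:Min}
Whenever both sides are defined,
\[
\mho^c\sigma_{c+1}^\pm X\simeq\mho^{c+1}\sigma_c^\mp X,\qquad \mho^c\sigma_c^\pm X\simeq\mho^cX,
\]
and a minimum commutes with a crossing or a minimum on disjoint strands.
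\end{prop}

\begin{proof}
By~\eqref{eq:Adjoint} and Proposition~\ref{prop:Max}, the two sides of each relation represent the same functor of $Y$.
\end{proof}

\subsection{Minima and maxima}

\begin{lemma}\label{lem:Far}
If $X$ has $m+2>2$ strands and is open at $1$, then $\mho^1\Omega^{m+3}X=\Omega^{m+1}\mho^1X$.
\end{lemma}

\begin{proof}
A rightmost maximum appends a hole and adds the scalar $\gamma$ to the differential. This scalar commutes with $H$, $\iota$ and $p$. Since $H^2=H\iota=pH=0$, it enters~\eqref{eq:Min} only through the term $p\gamma\iota=\gamma$.
\end{proof}

\begin{lemma}\label{lem:Zigzag}
If $X$ is graded by a matching, then $\mho^1\Omega^2X\simeq X$.
\end{lemma}

\begin{proof}
By~\eqref{eq:Adjoint}, we must identify $\Hom_\DD(\Omega^1Y,\Omega^2X)$ with $\Hom_\DD(Y,X)$, naturally in $Y$. Consider the dg bimodule over $\Blg$ given by
\[
V(g,h)=\Blg(\Phi^1g,\Phi^2h)\otimes\F[\xi]/(\xi^2),\qquad
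\partial=\lambda+\lambda'+U_2\xi+(U_1+U_3)\,\partial/\partial\xi.
\]
Grade it by $q=(\text{exponent of }\xi)-2w_2$. Then $q\leq1$, the differential lowers $q$ by one, and both actions preserve $q$.

The complex of maps from $\Omega^1Y$ to $\Omega^2X$ is obtained from $V\otimes_R\Lambda$, with $R$ acting on the left, by twisting with $\delta_Y$ and $\delta_X$. There are two cases. If the first strand of $X$ points down, identify $C_2$ with $1$, and $1$ with $\xi$. If it points up, set $\xi=C_1+C_3$. Then the variable $C_1$ of $Y$ acts as $C_3$, and that of $X$ acts as $C_3+\xi$. In both cases, no term of the differential other than $\partial$ lowers $q$.

To compute $H(V)$, take $\Up=\emptyset$ on the old strands. Then $V(\cdot,h)=N(\Omega^2P_h)$, with $q=M+1$. Exactly one generator of $\Omega^2P_h$ has a hole at $1$, and it gives a generator of $\mho^1\Omega^2P_h$ with state $h$. There is no differential, since all of $\Blg$ has $M=0$. So $H(V)$ lies in $q=0$, and $H(V)(\cdot,h)\cong\Blg(\cdot,h)$ as a left module.

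The right action therefore defines an endofunctor of $\Blg$ that fixes the objects. It preserves weights, because $V$ is graded by $w_4,\dots,w_{m+2}$ and by $w_1-w_2+w_3+(\text{exponent of }\xi)$. It is $R$-linear, because $U_1+U_3=\partial\xi+\xi\partial$. By Lemma~\ref{lem:Rigid}, $H(V)\cong\Blg$ as a bimodule.

Let $V_{\geq0}$ be the truncation with respect to $q$. It is closed under $\xi$, and $\xi$ acts as zero on its quotient $H(V)$. So the maps $V\leftarrow V_{\geq0}\to\Blg$ remain chain maps after tensoring with $\Lambda$ and twisting. By Lemma~\ref{lem:Acyclic}, applied to the cokernel of the first and the kernel of the second, they remain quasi-isomorphisms. They are natural in $Y$. The identity of $\Blg$ corresponds to a class with the bigrading of the survivor, so the shift cancels the one in~\eqref{eq:Adjoint}.
\end{proof}

\section{Construction and invariance of the invariant}\label{sec:Invariance}

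\subsection{Topological preliminaries}
A sliced tangle diagram is a word in the symbols $\sigma_i^\pm$, $\Omega^c$ and $\mho^c$, in which the rightmost symbol is at the top. We use the standard presentation of the tangle category~\cite{FY,Turaev}; see also~\cite[Section~3.1]{Ohtsuki}. It says that two sliced diagrams represent isotopic oriented tangles exactly when they are related by the following moves, with arbitrary orientations:
\begin{enumerate}
\item[(T-1)] $\sigma_i^\pm\sigma_i^\mp=1$ and $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$;
\item[(T-2)] $\sigma_{c+1}^\pm\Omega^c=\sigma_c^\mp\Omega^{c+1}$ and $\sigma_c^\pm\Omega^c=\Omega^c$, and their reflections for minima;
\item[(T-3)] commutation of two consecutive pieces on disjoint strands;
\item[(T-4)] $\mho^c\Omega^{c+1}=1=\mho^{c+1}\Omega^c$.
\end{enumerate}
The first Reidemeister move on a vertical strand follows from (T-2) and (T-4).

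\subsection{Constructing the invariant}
Let $T$ be a sliced diagram of a tangle with no closed components and no endpoints at the top. The empty slice has the single state $(0)$. Apply the functors of the pieces of $T$ to $P_{(0)}$, and call the result $X(T)$. At each stage the structure is graded by the matching of endpoints given by the tangle above. As there are no closed components, it is open wherever a minimum is attached.

Deleting the global minimum of $\Diag$ leaves such a tangle $T$, with two endpoints $\{s,j\}=\{1,2\}$. Every generator of $X(T)$ has the state $(0,2)$, so the differential has coefficients in
\[
\F[U_1,U_2,C_s]/(U_1U_2,\ C_s^2).
\]
Setting $U_s=C_s=0$ and $U_j=U$ gives a bigraded complex $C^-(\Diag)$ over $\F[U]$. Setting $U=1$ gives a complex $\mathcal C(\Diag)$, graded by $M$ and filtered by $A$. Homotopy equivalences of $X(T)$ induce bigraded and filtered homotopy equivalences of these complexes.

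\subsection{The invariance proof}

\begin{thm}\label{thm:Invariance}
The homotopy type of $X(T)$ depends only on the oriented tangle. The bigraded homotopy type of $C^-(\Diag)$ and the filtered homotopy type of $\mathcal C(\Diag)$ depend only on the oriented knot.
\end{thm}

\begin{proof}
Theorem~\ref{thm:Braid} and Propositions~\ref{prop:Max} and~\ref{prop:Min} cover all the moves that do not involve both a maximum and a minimum. They imply the following. Let $\beta$ be a braid in which two adjacent strands travel together, and let $\bar\beta$ be obtained by deleting those strands. Then
\[
\beta\,\Omega^c\cong\Omega^{c'}\bar\beta,\qquad \mho^{c'}\beta\cong\bar\beta\,\mho^c,
\]
where $c$ and $c'$ locate the pair at the top and the bottom of $\beta$.

To commute a minimum past a disjoint maximum, conjugate by a braid that carries the first pair to the far left and the second to the far right. This reduces the move to Lemma~\ref{lem:Far}. Conjugating by a braid that carries three strands together to the far left reduces $\mho^c\Omega^{c+1}=1$ to Lemma~\ref{lem:Zigzag}. Finally, by (T-2),
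\[
\mho^{c+1}\Omega^c\cong\mho^{c+1}\sigma_{c+1}^+\Omega^c\cong\mho^{c+1}\sigma_c^-\Omega^{c+1}\cong\mho^c\sigma_{c+1}^+\Omega^{c+1}\cong\mho^c\Omega^{c+1}.
\]
All the intermediate diagrams represent the same tangle, so all the minima that occur are defined. This proves the first assertion.

The tangle obtained from $\Diag$ is the long knot of $K$. Up to isotopy, it is determined by $K$ and by the direction in which the global minimum is traversed. That direction can be reversed by adding a crossing $\sigma_1$ at the bottom. On the state $(0,2)$ this crossing has type $\North$ and bigrading zero, and it only exchanges the names of the two strands. Hence it does not change $C^-(\Diag)$.
\end{proof}

\section{Kauffman states}\label{sec:States}

Our definition of $\mho^c$ for $c>1$ introduces extra crossings. We now remove the extra generators, using $DA$ bimodules and the box tensor product of~\cite{Bimodules}. Call a state $y$ \emph{$c$-allowed} if $c\in y$ and at most one of $c\pm1$ is in $y$.

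\begin{prop}\label{prop:SmallMin}
There is a $DA$ bimodule $\mathcal U^c$ with $\mho^cX\simeq\mathcal U^c\boxtimes X$ for every $X$ open at $c$. It has one generator for each $c$-allowed state $y$, with input state $y$, output state $\bar y$ and bigrading zero.
\end{prop}

\begin{proof}
All bimodules and maps in this proof are homogeneous for the Maslov grading and for weights modulo $e_s+e_j$. Their box products with $X$ are finite sums. Indeed, the output of an operation fed from $X$ has bounded Maslov grading, hence bounded weight on the upward strands, and $v_s-v_j=O(1)$; so Lemma~\ref{lem:Finite} applies.

For $c=1$, the bimodule is given by~\eqref{eq:Min}. For a crossing, the surjective quasi-isomorphism $\Elg\otimes_R\Lambda\to\Blg\otimes_R\Lambda$ has a homogeneous $\mathcal A_\infty$ section $\{f_n\}$, constructed one input at a time by correcting errors in the acyclic kernel. Since $f_n$ raises the sum of the height and the number of factors $C_k$ by $n-1$, it vanishes for large $n$. The section lifts every $X$, so it gives a $DA$ bimodule $\mathcal P_i$ with $\mathcal P_i\boxtimes X\simeq\sigma_iX$.

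By induction, $\mho^{c+1}$ is given by $\mathcal V=\mathcal U^c\boxtimes\mathcal P_{c+1}\boxtimes\mathcal P_c$. We list its generators with input state $y$ by their types at the first and second crossing. Let $a,b\in\{\pm1\}$ be the Alexander gradings of $U_c$ and $U_{c+1}$ on the incoming slice; that of $U_{c+2}$ is $-b$. The last column is read from~\eqref{eq:Types}.
\[
\begin{array}{c|c|c}
\text{types}&y\cap\{c,c+1\}&A\\ \hline
(\North,\West)&\{c+1\}&0\\
(\South,\East)&\{c,c+1\}&0\\
(\South,\North),\ (\East,\West)&\{c\}&-b/2\\
(\South,\South),\ (\West,\West)&\{c,c+1\}&-a/2
\end{array}
\]
The first two rows supply exactly one generator if $y$ is $(c+1)$-allowed, with output state $\bar y$, and none otherwise. For fixed $y$, the other generators all have the same nonzero Alexander grading.

Now $\mathcal V\boxtimes P_y\simeq\mho^{c+1}P_y\simeq\mho^c\sigma_{c+1}^-\sigma_c^-P_y$, by Proposition~\ref{prop:Min}. The last structure has a model with the same list of generators and all gradings negated. The generators of a minimal model are a homotopy invariant. So the minimal model of $\mathcal V\boxtimes P_y$ has no generator with $A\neq0$. The generator with $A=0$, if present, has nothing to cancel against, and its Maslov grading equals its own negative. Cancel the other generators in $\mathcal V$, and transfer the operations by the perturbation lemma. This gives $\mathcal U^{c+1}$.
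\end{proof}

From now on, use $\mathcal U^c$ for each minimum. A generator of $C^-(\Diag)$ is then a choice of a state on each slice and of a quadrant $\North$, $\South$, $\West$ or $\East$ at each crossing. The slices cut the regions of $\Diag$ into pieces. The lists of generators for crossings, maxima and minima all express one rule: each piece contains exactly one of the following three things.
\begin{itemize}
\item A chosen quadrant.
\item A hole on its upper boundary.
\item A position on its lower boundary that is not a hole.
\end{itemize}

The pieces of a region above the last slice form a tree, whose edges are positions. Direct an edge upwards if it is a hole, and downwards otherwise. The rule says that each vertex has either one outgoing edge or one chosen quadrant. Such a flow on a tree has exactly one sink, and the sink determines the flow. In the unbounded region, the flow leaves through the hole in the empty top slice. In the other region along the marked edge, it leaves through position $1$ of the last slice. Every remaining region contains exactly one chosen quadrant. Thus the generators are the Kauffman states of $\Diag$.

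By~\eqref{eq:MA}, \eqref{eq:Types} and Definition~\ref{def:Crossing}, the local contributions to $(M,A)$ are as follows, where $\eta=-1$ at a positive crossing and $\eta=1$ at a negative one. The quadrant between the two outgoing strands contributes $(\eta,\eta/2)$, the opposite quadrant contributes $(0,-\eta/2)$, and the other two contribute zero. With these contributions, Kauffman's theorem~\cite{Kauffman,AltKnots} says that $A$ is an integer on every state, and that $\sum(-1)^Mt^A=\Delta_K(t)$.

Regrade by $(d,s)=(M-2A,-A)$, as in~\cite{OS}. Since $U$ has $(M,A)=(0,1)$, it acquires degree $(-2,-1)$. The Euler characteristic is $\Delta_K(t^{-1})/(1-t^{-1})$, and $\Delta_K$ is symmetric. This proves (H-1), (H-2) and (H-3) for the complex constructed here.

\section{Comparison with the original bimodules}\label{sec:Compare}

It remains to see that the complex of~\cite{OS} is obtained from our construction by a particular choice of lifts. We use only the definitions in~\cite{OS}, together with the fact that their formulas do define bimodules, which the statement of their theorem presupposes.

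\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The idempotents of~\cite[Section~3]{OS} are the complements of our tuples. Their algebra $\Blg_0(m,k)$ is the full subcategory of $\Zlg^{\otimes(m+1-k)}$ on the strictly increasing tuples, with $L_j=r_j$ and $R_j=l_j$. Their relations are the monomials of Lemma~\ref{lem:Basic}, so their quotient is ours, and adjoining the $C_s$ is tensoring with $\Lambda$. The generators of their bimodules preserve the condition that $0$ and $m$ are holes, so only states occur in their type $D$ structures. Their gradings are the ones used above.

Their bimodule for a maximum~\cite[Section~8]{OS} has $\delta^1_1=\lambda+\lambda'+\gamma$ and $\delta^1_2=\Phi^c$, and no other operations. Tensoring with it is~\eqref{eq:Max}.

Their bimodule for a leftmost minimum~\cite[Sections~9.1 and~9.2]{OS} lists the terms of~\eqref{eq:Min}. The vertices of its operation graph are monomials $u$ in our first tensor factor, and an edge labelled $b$ leads from $u$ to $H(ub)$, or finally to $p(ub)$. They define the other minima by the recursion that we used.

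Their bimodule $\mathcal P^i$ for a positive crossing~\cite[Section~5]{OS} has the generators~\eqref{eq:Types}, and $\delta^1_1$ is the differential of $T_h$. For $b\in\Blg$, let $f(b)=\delta^1_2(\cdot,b)$. The bimodule relations say that $b\mapsto[f(b)]$ is a functor to $\Ho\Blg$. On the elements $L_j$ and $R_j$, their formulas for $f$ are our formulas for $\rho$. On $U_j$, they give $U_{\tau(j)}$, except that on $T_h$ with $i\in h$ they give the homotopic maps
\[
f(U_i)=\rho(l_i)\rho(r_i),\qquad f(U_{i+1})=\rho(r_{i+1})\rho(l_{i+1}).
\]
Hence $[f]=\rho$. By definition, $\delta^1_2(\cdot,bC_J)=f(b)C_{\tau(J)}$, up to terms from $\South$ to $\North$, $\West$ or $\East$. All the operations $\delta^1_3$ also go from $\South$ to these three types, and there are no higher ones. Such terms have height one. So for every $X$, the differential of $\mathcal P^i\boxtimes X$ is a lift of $\delta_X$ to $\Elg\otimes_R\Lambda$, added to the differential of the complexes $T_h$. That is, $\mathcal P^i\boxtimes X$ is $\sigma_i^+X$ for one choice of lift. Their negative crossing is the transpose of $\mathcal P^i$, as is ours.

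Finally, on the state $(0,2)$ their terminal module~\cite[Section~9.4]{OS} sets $U_s=C_s=0$, and lets $U_j$ act as $1$ in the filtered version and as $U$ in the graded one. Their complexes are therefore our $\mathcal C(\Diag)$ and $C^-(\Diag)$. The theorem follows from Theorem~\ref{thm:Invariance} and Section~\ref{sec:States}.
\end{proof}

\end{document}
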